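# The tail of a random Euler product at the edge of the critical strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamzouri proved a double exponential law for the tails of a large class of random Euler products at $s=1$. He assumed a polynomial lower bound for the probability that a local factor is nearly maximal. We replace this assumption by a necessary and sufficient condition, which allows that probability to be doubly exponentially small. For every model in his class we find the true order of the error term, expand it to all orders, and prove an asymptotic formula for the tail itself. The remainder left by a smooth main term is governed by the zeros of $\zeta(s)$, and it is eventually positive if and only if the Riemann Hypothesis holds. We give an application to symmetric power $L$-functions.

## Introduction and statement of results

Class numbers and Petersson norms are, up to simple factors, values of $L$-functions at $s=1$. In a family, such values behave like an Euler product with independent random factors. Montgomery and Vaughan [11] used this model to predict how often $L(1,\chi_d)$ is large. Granville and Soundararajan obtained precise estimates for $L(1,\chi_d)$ in [5] and for $|\zeta(1+it)|$ in [6], and Liu, Royer and Wu [9] did so for holomorphic cusp forms. Lamzouri [8] then showed that these estimates are instances of one theorem, which we now recall.

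Fix $d\ge1$. For each prime $p$ let $\theta_1(p),\dots,\theta_d(p)$ be random angles, and put $X(p)=\frac1d\sum_je^{i\theta_j(p)}$. Consider the following conditions. We state the first and third in a slightly weaker form than [8].

**Condition 1.** $\mathbb E(\operatorname{Re}X(p))=0$.

**Condition 2.** The vectors $(\theta_1(p),\dots,\theta_d(p))$ are independent as $p$ varies.

**Condition 3.** All the $\operatorname{Re}X(p)$ have the same law, say that of $\operatorname{Re}X$.

**Condition 4.** For some $\alpha>0$ we have $\operatorname{Prob}(\max_j|\theta_j(p)|\le\epsilon)\gg\epsilon^\alpha$ for $0<\epsilon\le1$.

Define
$$|L(1,X)|=\prod_p\prod_{j=1}^d\Big|1-\frac{e^{i\theta_j(p)}}p\Big|^{-1},\qquad \Phi(\tau)=\operatorname{Prob}\big(|L(1,X)|>(e^\gamma\tau)^d\big),$$
and $h(t)=\log\mathbb E(e^{t\operatorname{Re}X})$. Theorem 1 of [8] states that, under Conditions 1–4,
$$\Phi(\tau)=\exp\Big(-\frac{e^{\tau-A_X}}{\tau}\Big(1+O\Big(\frac1{\sqrt\tau}\Big)\Big)\Big),\qquad A_X=1+\int_0^1\frac{h(t)}{t^2}dt+\int_1^\infty\frac{h(t)-t}{t^2}dt.\tag{1}$$

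More is known for particular models. Saddle point formulas appear in [5], [9] and [10]. Expansions of $\log\Phi$ in powers of $1/\tau$ were found by Wu [15] for the quadratic model, in [9] for the Sato–Tate model of degree two, and by Dong [2] for $\zeta(1+it)$. See also Xiao [16] and Dong and Wang [3]. Iksanov and Wachtel [7] found the exact tail of $\sum_n\eta_n/n$ for independent identically distributed $\eta_n$ having an atom, or a power law, at the top of their support. To our knowledge neither the hypothesis nor the error term in (1) has been improved in general. We determine the best form of both.

From now on we assume Conditions 1–3 only. Writing $\log_j$ for the $j$-fold logarithm, put
$$G(\epsilon)=\operatorname{Prob}(\operatorname{Re}X\ge1-\epsilon),\qquad\lambda(\epsilon)=\log_2\big(3/G(\epsilon)\big)\in(0,\infty].$$
Condition 4 gives $G(\epsilon)\gg\epsilon^{\alpha/2}$, so it implies the hypotheses of all our theorems.

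Our main device is to regard $h'$ as a distribution function. Let $T\in(0,\infty]$ be a random variable with
$$\operatorname{Prob}(T\le t)=h'(t),\qquad\text{and let }U=\log T.$$
Integration by parts gives $A_X=-\mathbb E(U)$. The variable $T$ is almost surely finite exactly when $G(\epsilon)>0$ for all $\epsilon>0$, and it then has the positive density $h''$. In that case we define $v(\tau)$ and $J(\tau)$ for $\tau>1$ by
$$\mathbb E\big(\log^+(v(\tau)-U)\big)=\log\tau,\qquad J(\tau)=\int_1^\tau e^{v(t)}\frac{dt}t,\tag{2}$$
where $\log^+y=\log\max(1,y)$.

**Theorem 1.** *There is a real number $A$ such that*
$$\Phi(\tau)=\exp\Big(-\frac{e^{\tau-A}}\tau(1+o(1))\Big)\qquad(\tau\to\infty)\tag{3}$$
*if and only if*
$$\int_0^1\lambda(\epsilon)\,d\epsilon<\infty\qquad\text{and}\qquad\lambda(\epsilon)=o\Big(\frac1{\epsilon\log(1/\epsilon)}\Big)\quad(\epsilon\to0).\tag{4}$$
*In that case $A=A_X$. If we assume only that $G(\epsilon)>0$ for all $\epsilon>0$, we still have $\log_2(1/\Phi(\tau))\sim v(\tau)$.*

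*Remark 1.* Every law on $[-1,1]$ with mean zero occurs as the law of $\operatorname{Re}X$, already for $d=1$. If $G(\epsilon)=\exp(-\exp(\epsilon^{-a}))$ for small $\epsilon$, then (3) holds exactly when $a<1$. So Condition 4 can be weakened enormously, but it cannot be replaced by positivity of $G$.

**Theorem 2.** *Let $N\ge1$, and suppose that (4) holds with $\lambda^{N+1}$ in place of $\lambda$. Then*
$$\Phi(\tau)=\exp\Big(-\frac{e^{\tau-A_X}}\tau\Big(1+\sum_{j=1}^N\frac{a_j}{\tau^j}+o(\tau^{-N})\Big)\Big),\tag{5}$$
*where the $a_j$ are universal polynomials in the moments of $U$, and $a_1=1+\frac12\operatorname{Var}(U)>1$.*

Thus the error in (1) has exact order $1/\tau$ for every model of [8]. For the quadratic model this value of $a_1$ is formula (1.5) of [3].

Next we estimate $\Phi$ rather than its logarithm. Markov's inequality gives $\Phi(\tau)\le e^{-I(\tau)}$, where
$$e^{-I(\tau)}=\inf_{r>0}\ (e^\gamma\tau)^{-dr}\,\mathbb E\big(|L(1,X)|^r\big).$$

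**Theorem 3.** *Suppose that*
$$\log(1/G(\epsilon))\ll\epsilon^{-\beta}\quad\text{for some }0<\beta<1.\tag{6}$$
*Then, as $\tau\to\infty$,*
$$\Phi(\tau)\sim\frac{e^{-I(\tau)}}{\sqrt{2\pi I(\tau)}}.$$
*This fails for some model satisfying the bound in (6) with $\beta=1$.*

The series in (5) is the asymptotic expansion of $J(\tau)$, whose definition involves no primes. The next theorem describes what lies beyond all orders of that series. Let $\rho$ run over the nontrivial zeros of $\zeta(s)$, put $\Theta=\sup\operatorname{Re}\rho$, and let $H(s)=\int_0^\infty t^{1-s}h''(t)\,dt$.

**Theorem 4.** *Assume (6), and write $\Phi(\tau)=\exp(-J(\tau)+E(\tau))$.*

*i) We have $E(\tau)\ll\tau e^{\Theta\tau}$.*

*ii) If the Riemann Hypothesis is false, then $E(\tau)=\Omega_\pm(e^{\theta\tau})$ for every $\theta<\Theta$.*

*iii) If it is true, then*
$$E(\tau)=\frac{e^{(\tau-A_X)/2}}\tau\Big(2H(\tfrac12)+\sum_\rho\frac{H(\rho)}{|\rho|^2}e^{(\rho-1/2)(\tau-A_X)}+o(1)\Big),$$
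*and the expression in parentheses eventually lies between two positive constants.*

*In particular, for any one such model, the Riemann Hypothesis holds if and only if $\Phi(\tau)\ge e^{-J(\tau)}$ for all large $\tau$.*

*Remark 2.* The bound $\Theta\le7/8$ of the preprint [14] gives $E(\tau)\ll\tau e^{7\tau/8}$. None of our proofs uses it. The positivity in iii) comes from the squares of primes, as in Nicolas's criterion [13], whose computation we adapt.

Finally, let $S_2^p(q)$ be the set of primitive cusp forms of weight $2$ and prime level $q$. Let $\Phi_q(\mathrm{Sym}^k,\tau)$ be the proportion of $f\in S_2^p(q)$, counted with harmonic weights, for which $L(1,\mathrm{Sym}^kf)\ge(e^\gamma\tau)^{k+1}$. The associated model has $d=k+1$ and angles $(k-2j)\theta_p$ for $0\le j\le k$, where the $\theta_p$ follow the Sato–Tate law. It satisfies Conditions 1–4.

**Corollary 1.** *For each $k\ge1$ there is a constant $C_k$ such that, for large primes $q$ and $C_k\le\tau\le\log_2q-\log_3q-\log_4q-C_k$,*
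$$\Phi_q(\mathrm{Sym}^k,\tau)=\Phi(\tau)\Big(1+O_k\Big(\frac{e^\tau\log_2q\log_3q}{\log q}\Big)\Big).$$

In the range $\tau\le\log_2q-\log_3q-2\log_4q$ of [8, Theorem 2] the relative error is $O(1/\log_3q)$, so our estimates for $\Phi$ pass to this family. The gain here is in precision. We do not reach the expected range $\tau\le\log_2q+\log_3q-O(1)$.

## 1. Moments of random Euler products

Implied constants may depend on the model and on $N$. Throughout, $V=\gamma+\log\tau$ and $u=\log r$. Put $D_p=1-\operatorname{Re}X(p)\in[0,2]$, let $D$ have the same law, and set
$$\psi(t)=t-h(t)=-\log\mathbb E(e^{-tD}),\qquad g(u)=\psi'(e^u)=\operatorname{Prob}(U>u).$$
The function $\psi$ is increasing and concave, and $0\le\psi(t)\le t$. If the law of $D$ is weighted by $e^{\psi(t)-tD}$, its mean becomes $\psi'(t)$ and its variance becomes $h''(t)\le1$. Hence
$$\operatorname{Prob}(U<-y)\le e^{-y},\qquad\psi(r)\le\sqrt r+rg(u/2)\quad(r\ge1).\tag{1.1}$$
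Restricting the expectation to $D\le\epsilon$ gives
$$\psi(t)\le t\epsilon+\log(1/G(\epsilon)).\tag{1.2}$$

**Lemma 1.1.** *Let $n\ge1$. Then (4) holds with $\lambda^n$ in place of $\lambda$ if and only if*
$$\mathbb E(|U|^n)<\infty\qquad\text{and}\qquad g(u)=o\Big(\frac1{u^n\log u}\Big).\tag{1.3}$$

*Proof.* Let $Q(\epsilon)=\inf\{u\ge0:g(u)\le\epsilon\}\in[0,\infty]$. We claim that for $0<\epsilon<1/2$,
$$Q(2\epsilon)\le\lambda(\epsilon)+\log(1/\epsilon),\qquad\lambda(2\epsilon)\le Q(\epsilon)+2.$$
In each case we may assume that the right side is finite. For the first inequality take $t=\epsilon^{-1}\log(3/G(\epsilon))$. Then (1.2) gives $\psi'(t)\le\psi(t)/t\le2\epsilon$. For the second take $t=e^{Q(\epsilon)}$. The weighted law of $D$ has mean at most $\epsilon$, so it gives mass at least $1/2$ to $[0,2\epsilon]$. The weight is at most $e^t$, so $G(2\epsilon)\ge e^{-t}/2$. This proves the claim.

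Therefore $\lambda^n$ satisfies (4) if and only if $Q^n$ does. Now $\int_0^1Q^n=\mathbb E(\max(U,0)^n)$, and the negative part of $U$ has all moments by (1.1). Next fix $\delta>0$ and put $\epsilon=\delta/(u^n\log u)$. The inequality $g(u)\le\epsilon$ is equivalent to $Q(\epsilon)\le u$, and $u^n\sim n\delta/(\epsilon\log(1/\epsilon))$. Since $\delta$ is arbitrary, the two $o$-conditions are equivalent. ∎

Put $c_p=-\log(1-1/p)$ and $\tilde p=(p-1)^2/p$. Then $\Phi(\tau)=\operatorname{Prob}(Z>V)$, where
$$Z=\frac1d\log|L(1,X)|=\sum_p(c_p-W_p),\qquad W_p=\frac1{2d}\sum_{j=1}^d\log\Big(1+\frac{2(1-\cos\theta_j(p))}{\tilde p}\Big).$$
By concavity, $\frac x2\log\frac{p+1}{p-1}\le\frac12\log(1+2x/\tilde p)\le x/\tilde p$ for $0\le x\le2$. Thus
$$D_p/p\le W_p\le D_p/\tilde p.\tag{1.4}$$

Let $Z_0=\sum_p(c_p-D_p/p)$. The terms of $Z$ are independent, of size $O(1/p)$ and of mean $O(1/p^2)$, and the same holds for $Z_0$. So both series converge almost surely and have all exponential moments. Define
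$$K(r)=\log\mathbb E(e^{rZ}),\qquad K_0(r)=\log\mathbb E(e^{rZ_0})=\sum_p\big(rc_p-\psi(r/p)\big).$$
With $B=\sum_p(c_p-1/p)$, we also put
$$M(x)=B+\sum_{p\le x}\frac1p,\qquad\kappa(y)=\int_0^1M(te^y)\,dt=M(e^y)-e^{-y}\pi(e^y).$$
The function $\kappa$ is nondecreasing and equals $B$ on $[-\infty,0]$. By the prime number theorem, for $y\ge1$ and any fixed $n$,
$$M(e^y)=\log y+\gamma+O_n(y^{-n}),\qquad\kappa(y)=\log y+\gamma-\frac1y+O(y^{-2}).\tag{1.5}$$

**Proposition 1.2.** *For every model and every $r>0$,*
$$K_0'(r)=\mathbb E\big(M(r/T)\big),\qquad K_0(r)=r\,\mathbb E\big(\kappa(u-U)\big),\qquad0\le K_0(r)-K(r)\le3\psi(r).$$

*Proof.* We have $K_0'(r)=B+\sum_pp^{-1}\operatorname{Prob}(T\le r/p)$. This is the first formula, and integration gives the second. By (1.4),
$$0\le K_0(r)-K(r)\le\sum_p\big(\psi(r/\tilde p)-\psi(r/p)\big).$$
The prime $2$ contributes at most $\psi(2r)\le2\psi(r)$. For $p\ge5$ the number $\tilde p>p-2$ exceeds the preceding prime. The sum over $p\ge3$ is therefore bounded by a telescoping sum, equal to $\psi(3r/4)\le\psi(r)$. ∎

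Suppose now that $T$ is almost surely finite. Put $F(u)=\mathbb E(\log^+(u-U))$, a continuous function that increases strictly from $0$ to $\infty$ on $\mathbb R$. Let
$$K_1(r)=\int_0^r\big(\gamma+F(\log s)\big)\,ds.$$
The function $rV-K_1(r)$ is largest at $r=e^{v(\tau)}$. Interchanging two integrations shows that
$$\max_{r>0}\big(rV-K_1(r)\big)=\int_0^{e^{v(\tau)}}\big(\log\tau-F(\log s)\big)\,ds=J(\tau).\tag{1.6}$$

**Lemma 1.3.** *Let $N\ge0$, and assume (1.3) with $n=N+1$. Then*
$$K_0'(r)=K_1'(r)+o(u^{-N-1}),\qquad K_0(r)=K_1(r)+o(ru^{-N-1}).$$
*Moreover $v(\tau)=\tau-A_X+o(1)$, and with $a_j$ as described in Theorem 2,*
$$J(\tau)=\frac{e^{\tau-A_X}}\tau\Big(1+\sum_{j=1}^Na_j\tau^{-j}+o(\tau^{-N})\Big).$$

*Proof.* The function $M(e^y)-\gamma-\log^+y$ is bounded. Splitting at $U=u/2$ and using (1.5), we get $K_0'(r)-K_1'(r)\ll u^{-N-2}+g(u/2)$. This gives the first estimate, and integration gives the second.

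Next we show that
$$F(u)=\log u-\sum_{j=1}^{N+1}\frac{\mathbb E(U^j)}{ju^j}+o(u^{-N-1}).\tag{1.7}$$
On $|U|\le u/2$ the Taylor remainder is $O(|U/u|^{N+2})$. On $U<-u/2$ it is $O(|U/u|^{N+1})$, and on $U>u/2$ it is $O(|U/u|^{N+1}+\log u)$. By dominated convergence and (1.3), each of these contributes $o(u^{-N-1})$.

Exponentiating (1.7) at $u=v=v(\tau)$ gives
$$\tau=v+A_X+\sum_{j=1}^Nb_jv^{-j}+o(v^{-N}),$$
where the $b_j$ are polynomials in the moments of $U$, and $b_1=-\frac12\operatorname{Var}(U)$. Inverting, we get $v=\tau-A_X+\sum_{j\le N}b_j'\tau^{-j}+o(\tau^{-N})$ with $b_1'=-b_1$. We insert this in (2) and integrate by parts repeatedly. This gives the expansion of $J$, with $a_1=1+b_1'$. ∎

## 2. The double exponential law: Proof of Theorems 1 and 2

*Proof of Theorem 2, and of sufficiency in Theorem 1.* Let $N\ge0$. By Lemma 1.1 we may assume (1.3) with $n=N+1$. By Lemma 1.3 it is enough to prove
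$$\log\Phi(\tau)=-J(\tau)+o(e^\tau\tau^{-N-1}).$$
For the upper bound take $r=e^{v(\tau)}\asymp e^\tau$. Since $Z\le Z_0$, we have $\log\Phi(\tau)\le K_0(r)-rV$. Now apply Lemma 1.3 and (1.6).

For the lower bound we use Cramér's change of measure. Fix $0<\delta<1$, and put
$$\tau'=\tau+\delta\tau^{-N},\qquad V'=\gamma+\log\tau',\qquad r=e^{v(\tau')}.$$
Then $K_1'(r)=V'$ and $V'-V\sim\delta\tau^{-N-1}$. Let $\mathbb E^*$ denote expectation with the weight $e^{rZ_0-K_0(r)}$. The $D_p$ remain independent, and $\mathbb E^*(D_p)=\psi'(r/p)\le g(u/2)$ for $p\le\sqrt r$. We bound these primes in mean and the others in variance, which gives
$$\mathbb E^*|Z_0-K_0'(r)|\ll g(u/2)\sum_{p\le\sqrt r}\frac1p+\Big(\sum_{p>\sqrt r}\frac1{p^2}\Big)^{1/2}=o(u^{-N-1}).$$
By (1.4) we also have
$$\mathbb E^*|Z-Z_0|\ll\sum_p\frac{\mathbb E^*(D_p)}{p^2}\ll g(u/2)+r^{-1/2}=o(u^{-N-1}).$$
So, with weighted probability at least $1/2$, both $Z$ and $Z_0$ lie within $\frac\delta2\tau^{-N-1}$ of $V'$. On this event $Z>V$. Removing the weight, we obtain
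$$\log\Phi(\tau)\ge K_0(r)-rV'-\delta r\tau^{-N-1}-\log2=-J(\tau')+O(\delta e^\tau\tau^{-N-1})$$
for large $\tau$. By (2), $J(\tau')-J(\tau)\ll\delta e^\tau\tau^{-N-1}$. The implied constants do not depend on $\delta$, which is arbitrary. ∎

*Proof of necessity in Theorem 1.* Assume (3). We first show that
$$\frac{K(r)}r=\log u+\gamma+\frac{A-1+o(1)}u.\tag{2.1}$$
We have $e^{K(r)-\gamma r}=r\int_0^\infty t^{r-1}\Phi(t)\,dt$. This is at least $(u+A)^r\Phi(u+A)$, which gives the lower bound.

For the upper bound write $t=u+A+x$, so that $t^r\le u^r\exp((A+x)r/u)$. The range $x\le-1$ contributes at most $(u+A-1)^r$. For $-1\le x\le3$ we have $-\log\Phi(t)=(e^x+o(1))r/u$, and $x-e^x\le-1$. For $x\ge3$ and large $r$ we have $-\log\Phi(t)\ge(2x+1)r/u$. Adding the three contributions proves (2.1).

Now consider the random variable
$$\xi_u=u\big(\kappa(u)-\kappa(u-U)\big).$$
It is nonnegative when $U\ge0$. By (1.5) it is $O(|U|+1)$ when $U\le u/2$, and it tends pointwise to $U$, even where $U=\infty$. Since $K\le K_0$, Proposition 1.2 and (2.1) give
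$$\mathbb E(\xi_u)=u\Big(\kappa(u)-\frac{K_0(r)}r\Big)\le-A+o(1).\tag{2.2}$$
The event $U<0$ contributes $O(1)$, so Fatou's lemma shows that $\mathbb E|U|<\infty$. Hence $g(u)=o(1/u)$, and $\psi(r)=o(r/u)$ by (1.1). Proposition 1.2 now turns (2.2) into $\mathbb E(\xi_u)\to-A$.

By dominated convergence, $\mathbb E(\xi_u1_{U\le u/2})\to\mathbb E(U)=-A_X$. Therefore $\mathbb E(\xi_u1_{U>u/2})\to A_X-A$. On the other hand,
$$u(\kappa(u)-B)\,g(u)\le\mathbb E(\xi_u1_{U>u/2})\le u\,\kappa(u)\,g(u/2),\qquad\kappa(u)\sim\log u.$$
Since $g$ is integrable at infinity and $1/(u\log u)$ is not, the right side has lower limit $0$. Thus $A=A_X$. The left inequality then gives $g(u)=o(1/(u\log u))$, and Lemma 1.1 yields (4). ∎

*Proof of the last assertion of Theorem 1.* Here $U<\infty$ almost surely, so $\psi(r)=o(r)$. The function $\kappa(y)-\gamma-\log^+y$ is bounded and tends to $0$ as $y\to\infty$. Hence Proposition 1.2 gives
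$$K(r)/r=\gamma+F(u)+o(1).$$
Fix $a>1$. By Fatou's lemma, $F(au)-F(u)\ge\log a-o(1)$. Taking $r=e^{v(\tau)/a}$, we find
$$\log\Phi(\tau)\le K(r)-rV\le-r(\log a-o(1)).$$
Taking instead $r=e^{av(\tau)}$, we have $e^{K(r)}\ge2e^{rV}$ for large $\tau$. The Cauchy–Schwarz inequality then gives
$$\Phi(\tau)\ge\tfrac14e^{2K(r)-K(2r)}\ge e^{-O(r\log_2r)}.$$
Let $a\to1$. ∎

## 3. An asymptotic formula for the tail: Proof of Theorem 3

In this section (4) holds. For large $\tau$, let $r$ be the solution of $K'(r)=V$, so that $I(\tau)=rV-K(r)$. A subscript $r$ refers to the probability measure with weight $e^{rZ-K(r)}$. Under it the $W_p$ are independent, and $Z$ has mean $V$ and variance $K''(r)$. Put $\phi_r(t)=\mathbb E_r(e^{it(Z-V)})$.

**Lemma 3.1.** *We have $r\sim e^{\tau-A_X}$ and $I(\tau)\sim r/\log r$. There is $c>0$ such that*
$$|\phi_r(t)|\le\exp\Big(-\frac{ct^2}{y\log y}\Big),\qquad y=\max(r,|t|).\tag{3.1}$$
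*Under the weighted measure $Z$ has a density $\mu_r\ll\sqrt{r\log r}$, with $\mu_r'\ll r\log r$, and*
$$\Phi(\tau)=e^{-I(\tau)}\,\frac{\mu_r(V)+O(\log r)}r.\tag{3.2}$$

*Proof.* By Proposition 1.2, (1.1) and Lemma 1.3, we have $K(r)=K_1(r)+o(r/u)$. Together with (1.7), this gives (2.1) with $A=A_X$. By convexity, $K'(r)$ lies between the difference quotients of $K$ on $[(1-\delta)r,r]$ and $[r,(1+\delta)r]$. Letting $\delta\to0$ slowly, we get
$$K'(r)=\log u+\gamma+\frac{A_X+o(1)}u.$$
The first two assertions follow.

Let $p\ge Cy$, with $C$ a large constant. The weight on the $p$-th factor is then at least $1/2$. Since $D$ is not constant, (1.4) gives $\operatorname{Var}_r(W_p)\gg p^{-2}$. If $W_p'$ is an independent copy of $W_p$, then $|t(W_p-W_p')|\le1$, and so
$$|\mathbb E_r(e^{itW_p})|^2=\mathbb E_r\cos\big(t(W_p-W_p')\big)\le1-\tfrac23t^2\operatorname{Var}_r(W_p).$$
Multiplying over these primes proves (3.1). Fourier inversion gives the bounds on $\mu_r$ and $\mu_r'$. Finally $\Phi(\tau)=e^{-I(\tau)}\int_0^\infty e^{-rz}\mu_r(V+z)\,dz$, which yields (3.2). ∎

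*Proof of Theorem 3.* Put $\sigma=\beta/(1+\beta)<1/2$. Taking $\epsilon=t^{-1/(1+\beta)}$ in (1.2) gives
$$\psi(t)\ll t^\sigma,\qquad\operatorname{Prob}(T>t)\le\psi(t)/t\ll t^{\sigma-1}\qquad(t\ge1).\tag{3.3}$$
Since $\tilde p\ge p/4$, (1.4) gives $\operatorname{Prob}_r(rW_p>w)\le e^{\psi(4r/p)-w}$. Thus
$$\mathbb E_r\big((rW_p)^j\big)\ll(r/p)^{j\sigma}\qquad(p\le r,\ j=2,3).\tag{3.4}$$

Fix a large $t_0$. By (3.4), the primes $p\le r/t_0$ contribute $O(t_0^{2\sigma-1}/(r\log r))$ to $K''(r)=\sum_p\operatorname{Var}_r(W_p)$. For $p>r/t_0$, (1.4) shows that $\operatorname{Var}_r(W_p)=p^{-2}(h''(r/p)+O_{t_0}(1/p))$. By the prime number theorem these primes contribute $(h'(t_0)+o(1))/(r\log r)$. Letting $t_0\to\infty$, we conclude that
$$K''(r)\sim\frac1{r\log r}.$$

By (3.4) for $p\le r$ and (1.4) for $p>r$,
$$\sum_p\mathbb E_r(W_p^3)\ll\frac{r^{\sigma-2}}{\log r}=o\big(K''(r)^{3/2}\big).$$
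Lyapunov's central limit theorem therefore gives $\phi_r(x/\sqrt{K''(r)})\to e^{-x^2/2}$. By (3.1), dominated convergence applies on $|t|\le r$ and the range $|t|>r$ is negligible. Hence
$$\mu_r(V)=\frac1{2\pi}\int_{\mathbb R}\phi_r(t)\,dt\sim\sqrt{\frac{r\log r}{2\pi}}.$$
Inserting this in (3.2) proves the asymptotic formula.

It remains to give the example with $\beta=1$. Take $d=1$, a small $\epsilon_0>0$, and $\epsilon_n=\exp(-\epsilon_{n-1}^{-5})$. Let $D=\epsilon_n$ with probability $m_n=e^{-1/\epsilon_{n-1}}$ for $n\ge1$. Put the remaining mass at the point of $[1,2]$ that makes $\mathbb E(D)=1$. Then $G(\epsilon)\ge e^{-1/\epsilon}$ for $\epsilon<\epsilon_0$, so Lemma 3.1 applies.

Here $W_p=w_p(D_p)$, where $w_p(x)=\frac12\log(1+2x/\tilde p)$. For large $n$ choose $\tau$ so that $m_ne^{-rw_2(\epsilon_n)}=m_{n+1}$, which means that $r\sim1/(2\epsilon_n^2)$. Under the weighted measure, $D_2$ takes each of the values $\epsilon_n$ and $\epsilon_{n+1}$ with probability $\frac12+o(1)$. It exceeds $\epsilon_n$ with probability $o(\epsilon_n)$. Hence $|W_2-\mathbb E_r(W_2)|\sim\epsilon_n$ in probability.

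For $p\ge3$ we have $w_p(\epsilon_n)\le\frac34\epsilon_n$. Comparison with the atom at $\epsilon_n$ gives
$$\operatorname{Prob}_r(D_p<\epsilon_n)\le e^{-1/(2\epsilon_n)},\qquad\operatorname{Prob}_r\big(r(W_p-w_p(\epsilon_n))>w\big)\le e^{-w}/m_n.$$
Using these bounds for $p\le r$ and (1.4) for $p>r$, we get
$$\sum_{p\ge3}\operatorname{Var}_r(W_p)\ll\frac{\epsilon_{n-1}^{-2}}{r\log r}=o(\epsilon_n^2).$$
It follows that $\operatorname{Prob}_r(|Z-V|\le\epsilon_n/2)\to0$. Since $\mu_r'\ll r\log r$ and $(r\log r)^{-1/2}=o(\epsilon_n)$, this forces $\mu_r(V)=o(\sqrt{r\log r})$. By (3.2), $\Phi(\tau)=o(e^{-I(\tau)}/\sqrt{I(\tau)})$ along this sequence. ∎

## 4. The zeros of the zeta function: Proof of Theorem 4

Define
$$R(x)=\int_0^x\big(M(y)-\gamma-\log^+(\log y)\big)\,dy.$$

**Lemma 4.1.** *For all $x>0$ we have $R(x)\ll\min\big(x,\,x^\Theta\log(2+x)\big)$. For $\operatorname{Re}s>1$,*
$$\int_1^\infty R(x)x^{-s-1}dx=\frac{\log((s-1)\zeta(s))+\Xi(s)}{s(s-1)},\tag{4.1}$$
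*where $\Xi$ is holomorphic in $\operatorname{Re}s>1/2$ and $\Xi(1)=0$. Under the Riemann Hypothesis, for $x\ge3$,*
$$R(x)=\frac{\sqrt x}{\log x}\Big(2+\sum_\rho\frac{x^{\rho-1/2}}{|\rho|^2}+O\Big(\frac1{\log x}\Big)\Big).\tag{4.2}$$

*Proof.* The integrand defining $R$ is bounded, so $R(x)\ll x$. For $x\ge3$, partial summation gives
$$R(x)=x\big(M(x)-\gamma-\log_2x\big)-\pi(x)+\operatorname{li}(x)+O(1)=-x\int_x^\infty\frac{\pi(t)-\operatorname{li}(t)}{t^2}dt+O(1).\tag{4.3}$$
When $\Theta<1$, the other bound follows from $\pi(t)-\operatorname{li}(t)\ll t^\Theta\log t$. When $\Theta=1$ it follows from $R(x)\ll x$.

Writing $y_+=\max(y,0)$, we have
$$R(x)=(B-\gamma)x+\sum_p\Big(\frac xp-1\Big)_+-\int_e^\infty\Big(\frac xy-1\Big)_+\frac{dy}{\log y}.$$
So $s(s-1)$ times the left side of (4.1) equals
$$(B-\gamma)s+\sum_pp^{-s}-\int_e^\infty\frac{dy}{y^s\log y}.$$
The function $\log\zeta(s)-\sum_pp^{-s}$ is holomorphic for $\operatorname{Re}s>1/2$ and equals $B$ at $s=1$. The integral is $-\log(s-1)-\gamma$ plus an entire function vanishing at $s=1$. This proves (4.1).

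Now assume the Riemann Hypothesis, and put $S(t)=\sum_{p\le t}\log p-t$. The classical explicit formula, with the higher prime powers removed, gives
$$S_1(t):=\int_0^tS(y)\,dy=-\frac23t^{3/2}-\sum_\rho\frac{t^{\rho+1}}{\rho(\rho+1)}+O(t^{4/3}).$$
In particular $S_1(t)\ll t^{3/2}$. Partial summation and an integration by parts then give
$$\pi(t)-\operatorname{li}(t)=\frac{S(t)}{\log t}+O\Big(\frac{\sqrt t}{\log^2t}\Big).$$
Inserting this in (4.3) and integrating by parts again, we obtain
$$R(x)=\frac1{\log x}\Big(\frac{S_1(x)}x-2x\int_x^\infty\frac{S_1(t)}{t^3}dt\Big)+O\Big(\frac{\sqrt x}{\log^2x}\Big).$$
In the parentheses, the term $-\frac23t^{3/2}$ contributes $2\sqrt x$. Each zero contributes $x^\rho/(\rho(1-\rho))=x^\rho/|\rho|^2$. This proves (4.2). ∎

*Proof of Theorem 4.* Put $\Delta=K-K_1$. Let $r$ be as in Section 3, and let $r_1=e^{v(\tau)}$. Both are continuous in $\tau$ and asymptotic to $e^{\tau-A_X}$. The function $sV-K(s)$ has its maximum $I(\tau)$ at $r$, and $sV-K_1(s)$ has its maximum $J(\tau)$ at $r_1$. Evaluating each function at the other point gives $\Delta(r)\le J(\tau)-I(\tau)\le\Delta(r_1)$. By Theorem 3,
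$$\Delta(r)-O(\tau)\le E(\tau)\le\Delta(r_1)+O(\tau).\tag{4.4}$$
By Proposition 1.2 and (3.3), for all $x\ge1$,
$$\Delta(x)=\mathbb E\big(T\,R(x/T)\big)+O(x^\sigma).\tag{4.5}$$
Also $H(s)=\mathbb E(T^{1-s})$ is holomorphic for $\sigma<\operatorname{Re}s<2$, by (1.1) and (3.3), and $H(1)=1$.

i) Lemma 4.1 and (4.5) give $\Delta(x)\ll x^\Theta\log x$ for $x\ge2$. Now use (4.4).

ii) We may assume $1/2<\theta<\Theta$. Put $\Delta^\sharp(x)=\mathbb E(T\,R(x/T)1_{T<x})$. By (3.3), $\Delta^\sharp(x)=\Delta(x)+O(x^\sigma)$ for $x\ge1$. By (1.1), $\Delta^\sharp(x)\ll x^2$ for $x\le1$. For $1<\operatorname{Re}s<2$, Fubini's theorem and (4.1) give
$$\int_0^\infty\Delta^\sharp(x)x^{-s-1}dx=H(s)\,\frac{\log((s-1)\zeta(s))+\Xi(s)}{s(s-1)}.$$
The right side continues analytically along the real segment $(1/2,2)$.

Suppose that one of the functions $x^\theta\pm\Delta^\sharp(x)$ is eventually nonnegative. Landau's theorem on the abscissa of convergence then shows that the left side is holomorphic for $\theta<\operatorname{Re}s<2$. Since $H\not\equiv0$, the function $\log((s-1)\zeta(s))$ continues meromorphically to this strip. All residues of its derivative therefore vanish, so $\zeta$ has no zeros in the strip. This contradicts $\theta<\Theta$.

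Hence $\Delta(x)=\Omega_\pm(x^\theta)$. Each of $r$ and $r_1$ takes every large value, so ii) follows from (4.4).

iii) In (4.5) we use (4.2) when $|U|\le\sqrt{\log x}$. Otherwise we use the bound $R(y)\ll\sqrt y$. By (1.1) and (3.3), this second range contributes $O(\sqrt x\,e^{-c\sqrt{\log x}})$ for some $c>0$. Thus
$$\Delta(x)=\frac{\sqrt x}{\log x}\Big(2H(\tfrac12)+\sum_\rho\frac{H(\rho)}{|\rho|^2}x^{\rho-1/2}+o(1)\Big).$$
We have $|H(\rho)|\le H(\frac12)$ and $\sum_\rho|\rho|^{-2}=2+\gamma-\log4\pi<0.05$. So the series is uniformly continuous in $\log x$, and it is at most $0.05H(\frac12)$ in absolute value. The assertion now follows from (4.4). ∎

## 5. Symmetric power $L$-functions: Proof of Corollary 1

We use Theorem 1.3 of Cogdell and Michel [1], as stated in [8, Theorem 2.1]. Its automorphy hypothesis holds for every $k$ by Newton and Thorne [12]. It provides constants $c,\delta>0$, depending on $k$, with the following property. After at most one form is removed, the normalized harmonic average $\mathbb E^h$ over $S_2^p(q)$ satisfies
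$$\mathbb E^h(e^{zZ_f})=\mathbb E(e^{zZ})+O(\eta)\qquad(z\in\mathbb C,\ |z|\le2Y),\tag{5.1}$$
where
$$Z_f=\frac{\log L(1,\mathrm{Sym}^kf)}{k+1},\qquad Y=\frac{c\log q}{\log_2q\log_3q},\qquad\eta=\exp\Big(-\frac{\delta\log q}{\log_2q}\Big).$$

Following Mine [10], we compare the two distributions after weighting. Let $r\asymp e^\tau$ be as in Section 3. If $C_k$ is large, then $r\le Y$ and $K(r)\ge0$. Let $\nu_q$ and $\nu$ be the laws of $Z_f$ and $Z$, weighted by $e^{rz}$ and normalized to have mass one. By (5.1), and Cauchy's estimate for the derivative of its error term, their characteristic functions differ by $O(\eta\min(1,|t|\log Y))$ for $|t|\le Y$.

Esseen's smoothing inequality [4, XVI.3] and the bound on $\mu_r$ in Lemma 3.1 now give
$$\sup_z\big|(\nu_q-\nu)((-\infty,z])\big|\ll\eta\log Y+\frac{\sup\mu_r}Y\ll\frac{\sqrt{r\log r}}Y.$$
We integrate the function $e^{-r(z-V)}1_{z\ge V}$, which has total variation $2$, against both measures. This yields
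$$\mathbb E^h(1_{Z_f\ge V})=(1+O(\eta))\Big(\Phi(\tau)+O\Big(e^{-I(\tau)}\frac{\sqrt{r\log r}}Y\Big)\Big).$$
By Theorem 3 and Lemma 3.1, $\Phi(\tau)\asymp e^{-I(\tau)}\sqrt{(\log r)/r}$. So the right side is $\Phi(\tau)(1+O(r/Y))$. The removed form has harmonic weight $O(\log q/q)$, by [8, (2.1)]. This is negligible, since $\Phi(\tau)=q^{-o(1)}$ in our range. ∎
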